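\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{mathtools,xspace,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PlP}{$\mathcal{P}$\xspace}
\newcommand{\PlQ}{$\mathcal{Q}$\xspace}
\newcommand{\etal}{\emph{et al.}\xspace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\reach}{reach}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Simple Algorithm for One-Round Discrete Voronoi Games on a Line}
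\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a multiset of $n$ voters on the real line. In the one-round discrete
Voronoi game, player \PlP places $k$ points, player \PlQ answers with $\ell$
points, and each voter goes to the owner of the nearest point, with ties decided
in favor of \PlP. The task is to compute how many voters \PlP can secure, and
where he should play to secure them.

De Berg, Kisfaludi-Bak and Mehr solved this problem in $O(kn^4)$ time, and they
asked for a simpler and possibly faster algorithm. We give a short,
self-contained proof of their theorem. If \PlQ has to pay a fixed price for each
point, then her profit is a sum of interval costs that are monotone under
inclusion, and a single recurrence with two indices minimizes this sum. Direct
evaluation of the recurrence for all prices takes $O(kn^4)$ time. Two small
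refinements reduce this to $O(n^3)$, for all $k$ and~$\ell$.
\end{abstract}

\section{Introduction}
In a Voronoi game two competitors open facilities, and each of them receives the
part of the market that is closest to one of their own facilities.
Ahn~\etal~\cite{ahn} proposed these games for a continuous market and for
players who take turns. Cheong~\etal~\cite{cheong} and Fekete and
Meijer~\cite{fekete} studied the one-round version, where the first player
commits to all his facilities before the second player moves.

\mypara{One-round discrete Voronoi games.}
In the discrete version the market is a multiset $V$ of $n$ points, the
\emph{voters}. We only consider voters in $\Reals^1$. Given integers
$k,\ell\geq 1$, player \PlP chooses a \emph{strategy} $P\subset\Reals$ of $k$
points, and then player \PlQ chooses a strategy $Q\subset\Reals$ of $\ell$
points. A voter $v$ goes to \PlQ if $\dist(v,Q)<\dist(v,P)$, and to \PlP
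otherwise. The value of the game is
\[
\Gamma_{k,\ell}(V) \coloneqq \max_{|P|=k}\ \min_{|Q|=\ell}\
\bigl|\{v\in V : \dist(v,P)\leq\dist(v,Q)\}\bigr|,
\]
where, as everywhere below, voters are counted with multiplicity. A strategy $P$
that attains the maximum is \emph{optimal}, and \PlP wins the game when
$\Gamma_{k,\ell}(V)\geq n/2$.

\mypara{Previous work.}
Banik, Bhattacharya and Das~\cite{banik} solved the case $k=\ell$ in time
exponential in~$k$. De Berg, Kisfaludi-Bak and Mehr~\cite{bkm} obtained the
first polynomial bound: their main theorem states that $\Gamma_{k,\ell}(V)$ and
an optimal strategy can be computed in $O(kn^4)$ time, for arbitrary $k$
and~$\ell$. (They also have results in higher dimensions, which we do not
revisit.) Their algorithm guesses a threshold that separates the gains \PlQ
takes from those she leaves. For each guess it solves subproblems with five
parameters, by sweeping over a planar subdivision with four types of events. The
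correctness proof rests on lexicographically extremal strategies for both players
and on a case analysis of strict and loose thresholds. They pose the existence of
a simpler, and perhaps faster, algorithm as an open problem.

In location theory the game is known as the absolute $(\ell,k)$-centroid problem
on a path. Spoerhase and Wirth~\cite{sw} proved it NP-hard when the voters carry
weights written in binary. They also solved the variant in which facilities must
lie on vertices, by reducing it to a shortest-path problem where only a fixed
number of the largest costs count. For $\ell=1$ a greedy left-to-right placement
works~\cite{sw,lt}, and Maharaj~\cite{maharaj} recently implemented it in
$O(n\log n)$ time. For general $\ell$ he still reports the algorithm
of~\cite{bkm} as the one available, and we know of no other proof of their
theorem.

\mypara{Our results.}
We prove the theorem of De Berg~\etal in full, that is, for multisets, for all
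$k$ and $\ell$, and including the computation of an optimal strategy. The proof,
in Section~\ref{sec:simple}, consists of an observation and three short lemmas,
and it uses no outside results. Section~\ref{sec:fast}, which is not needed for
that proof, improves the running time to $O(n^3)$.

The idea is to treat the threshold $\tau$ as a \emph{price} that \PlQ pays for
each point. Her best profit between two consecutive points of $P$ then depends on
those two points only. Moreover, $\ell\tau$ plus her total profit is an upper
bound on what she wins in the real game, for \emph{every}~$\tau$, and the bound
is tight for some~$\tau$. Hence we never have to check that $\tau$ is the true
threshold of a partial strategy, to count the points of \PlQ, or to break ties
consistently. Finally, her profit in an interval cannot increase when the
interval shrinks. So among partial strategies with equally many points and the
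same bound on the profit, we only keep the one that ends farthest to the right.

Several ingredients are borrowed. The description of the best reply of \PlQ is
from~\cite{banik,sw}. Trying all thresholds, and storing the rightmost position
of the last point, are ideas from~\cite{bkm}. Writing the sum of the $\ell$
largest numbers as a minimum over $\tau$ is a standard device in $k$-sum
optimization~\cite{pa,ot,prt}, the technique that Spoerhase and Wirth applied to
the vertex variant. The function $A_r$ below is the greedy step for $\ell=1$, in
the form given by Maharaj~\cite{maharaj}. Our contribution is to observe that
pricing gives a monotone cost, so that this greedy step extends to all $\ell$
without discretizing the positions of~\PlP.

\section{A simple polynomial-time algorithm}\label{sec:simple}
We sort the voters as $v_1\leq\cdots\leq v_n$. Running times refer to the real
RAM; coordinates will only be added, subtracted and compared. We write
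$z^+\coloneqq\max(z,0)$, and the minimum of an empty set is~$+\infty$.

\subsection{Notation and basic properties}
An extra point never hurts its owner, so we may let the players use \emph{at
most} $k$ and $\ell$ points. Let $\loss(P)$ be the largest number of voters that
\PlQ can win against $P$. Then
$\Gamma_{k,\ell}(V)=n-\min_{|P|\leq k}\loss(P)$.

\mypara{Chains and gaps.}
A \emph{chain of length $j$} is a sequence
$-\infty=p_0\leq p_1\leq\cdots\leq p_j\leq+\infty$. It \emph{ends} at $p_j$, and
its \emph{gaps} are the $j$ open intervals $(p_{i-1},p_i)$, some of which may be
empty. A chain is \emph{complete} if it has length $k+1$ and ends at $+\infty$.
The finite entries of a complete chain form a strategy with at most $k$ points,
and every such strategy arises in this way. We use the same letter $P$ for the
chain and the strategy.

A point $q$ \emph{captures} a voter $v$ if $|v-q|<\dist(v,P)$. Thus \PlQ wins
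the voters captured by at least one of her points. A point of $P$ captures
nothing, and a point $q$ in a gap $(x,y)$ captures exactly the voters in
\[
\Bigl(\frac{x+q}{2},\ \frac{q+y}{2}\Bigr)\ \subseteq\ (x,y).
\]
This also holds when $x$ or $y$ is infinite. In particular, points in different
gaps do not interact. Let $m(x,y)$ be the number of voters in $(x,y)$, and let
$a(x,y)$ be the largest number of them that one point can capture. Both numbers
are zero when $x=y$.

\begin{observation}[\cite{banik,sw}]\label{obs:gap}
Let $(x,y)$ be a gap.
\begin{enumerate}
\item[(i)] Voters $u\leq v$ in $(x,y)$ can be captured by the same point if and
  only if $x+2(v-u)<y$.
\item[(ii)] Two points suffice to capture all voters in $(x,y)$. Hence
  $m(x,y)\leq 2a(x,y)$.
\end{enumerate}
\end{observation}
\begin{proof}
(i) A point captures $u$ and $v$ exactly when it lies in both $(x,y)$ and
$(2v-y,\,2u-x)$. Since $2v-y<y$ and $x<2u-x$, such a point exists exactly when
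$2v-y<2u-x$.

(ii) If the gap contains voters, play on the leftmost one, $u$, and on the
rightmost one, $v$. This captures all voters in $[u,\frac{u+y}{2})$ and in
$(\frac{x+v}{2},v]$. These two intervals cover $[u,v]$, because
$\frac{x+v}{2}<\frac{u+v}{2}<\frac{u+y}{2}$.
\end{proof}

\mypara{Prices.}
Suppose that \PlQ pays an integer price $\tau\geq0$ per point. By playing zero,
one or two points in a gap $(x,y)$, whichever is best, she makes a profit of
\[
c_\tau(x,y)\coloneqq\max\bigl(0,\ a(x,y)-\tau,\ m(x,y)-2\tau\bigr).
\]
We call this the \emph{cost} of the gap, and we let $\cost_\tau(P)$ be the total
cost of the gaps of a chain $P$. This is an integer between $0$ and $n$, because
$c_\tau\leq m$ and the gaps are disjoint.

\begin{lemma}\label{lem:price}
Every complete chain $P$ satisfies
$\displaystyle\loss(P)=\min_{\tau\in\{0,\ldots,n\}}\bigl(\ell\tau+\cost_\tau(P)\bigr)$.
\end{lemma}
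\begin{proof}
To each gap we assign two \emph{gains}, $a$ and $b\coloneqq m-a$. By
Observation~\ref{obs:gap}(ii) we have $a\geq b$, and the most that \PlQ can win
in the gap with zero, one, or at least two points is $0$, $a$, and $a+b$,
respectively. Sort the gains of all gaps as $g_1\geq g_2\geq\cdots$, with the $a$
of each gap before its $b$, and append $\ell$ zeros. With $\ell$ points \PlQ
collects at most $\ell$ gains. She can collect the first $\ell$, by giving each
gap as many points as it has gains among them. Hence, for every $\tau\geq0$,
\[
\loss(P)=g_1+\cdots+g_\ell\ \leq\ \ell\tau+\sum_i (g_i-\tau)^+ ,
\]
with equality for $\tau=g_\ell\in\{0,\ldots,n\}$. The last sum is
$\cost_\tau(P)$, because $a\geq b$ implies
$(a-\tau)^+ +(b-\tau)^+=\max(0,\,a-\tau,\,a+b-2\tau)$.
\end{proof}

\subsection{The subproblems for a fixed price}
By Lemma~\ref{lem:price} it suffices to find a cheapest complete chain for each
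price. So fix $\tau\in\{0,\ldots,n\}$.

\begin{definition}\label{def:sub}
For integers $j,s\geq0$, let $X_\tau[j,s]$ be the supremum of the ends of all
chains of length $j$ and cost at most $s$.
\end{definition}

To extend a chain that ends at $x\in[-\infty,+\infty]$, we must know how far the
next gap can stretch at a cost of at most $t$. For integers $r,t\geq0$ define
\begin{align*}
M_r(x)&\coloneqq\min_h\ v_{h+r},\\
A_r(x)&\coloneqq\min_h\ \max\bigl(v_{h+r},\ x+2(v_{h+r}-v_h)\bigr),\\
\reach_\tau(x,t)&\coloneqq\min\bigl(A_{\tau+t}(x),\ M_{2\tau+t}(x)\bigr),
\end{align*}
where $h$ ranges over the indices with $1\leq h\leq n-r$ and $v_h>x$. Each of
these values can be computed in $O(n)$ time, and each is at least $x$.

\begin{lemma}\label{lem:reach}
For $x\leq y$ we have $c_\tau(x,y)\leq t$ if and only if
$y\leq\reach_\tau(x,t)$. Moreover, $\reach_\tau(x,t)$ is non-decreasing in $x$.
\end{lemma}
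\begin{proof}
We have $m(x,y)>r$ exactly when some run $v_h,\ldots,v_{h+r}$ lies in $(x,y)$,
that is, when $y>M_r(x)$. The voters captured by one point are consecutive. So by
Observation~\ref{obs:gap}(i) we have $a(x,y)>r$ exactly when some such run also
satisfies $x+2(v_{h+r}-v_h)<y$, that is, when $y>A_r(x)$. The first claim follows,
since $c_\tau(x,y)\leq t$ means that $a(x,y)\leq\tau+t$ and
$m(x,y)\leq2\tau+t$.

For the second claim, increasing $x$ can only remove terms from the minima that
define $M_r(x)$ and $A_r(x)$, and it decreases none of the remaining terms.
\end{proof}

\begin{lemma}\label{lem:rec}
The supremum in Definition~\ref{def:sub} is attained. We have
$X_\tau[0,s]=-\infty$ and, for $j\geq1$,
\begin{equation}\label{eq:rec}
X_\tau[j,s]=\max_{0\leq t\leq s}\ \reach_\tau\bigl(X_\tau[j-1,s-t],\ t\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $j$. The only chain of length $0$ ends at $-\infty$ and has
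cost $0$. Let $j\geq1$, let $z$ be the right-hand side of~\eqref{eq:rec}, and let
$t$ attain the maximum. By induction, some chain of length $j-1$ and cost at most
$s-t$ ends at $X_\tau[j-1,s-t]$. Appending $z$ gives a chain of length $j$, whose
cost is at most $s$ by Lemma~\ref{lem:reach}.

Conversely, let $p_0,\ldots,p_j$ be any chain of cost at most $s$, and now let
$t\coloneqq c_\tau(p_{j-1},p_j)$. The other gaps cost at most $s-t$ in total, so
$p_{j-1}\leq X_\tau[j-1,s-t]$. The two parts of Lemma~\ref{lem:reach} give
\[
p_j\ \leq\ \reach_\tau(p_{j-1},t)\ \leq\
\reach_\tau\bigl(X_\tau[j-1,s-t],t\bigr)\ \leq\ z. \qedhere
\]
\end{proof}

\subsection{The dynamic-programming algorithm}
Algorithm~\ref{alg:main} evaluates the recurrence for all prices.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$\tau\leftarrow0$ \KwTo $n$}{
  Compute $X_\tau[j,s]$ for $j=0,\ldots,k+1$ and $s=0,\ldots,n$ by
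  Lemma~\ref{lem:rec}.\;
  $s_\tau\leftarrow\min\{s : X_\tau[k+1,s]=+\infty\}$\;
}
\Return $n-\min_\tau\,(\ell\tau+s_\tau)$\;
\caption{\textsc{GameValue}$(V,k,\ell)$}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given a multiset $V$ of $n$ voters in $\Reals^1$ and integers $k,\ell\geq1$, one
can compute $\Gamma_{k,\ell}(V)$ and an optimal strategy for \PlP in $O(kn^4)$
time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rec}, we have $X_\tau[k+1,s]=+\infty$ exactly when some
complete chain costs at most $s$. All costs are integers in $\{0,\ldots,n\}$, so
$s_\tau$ is the minimum cost of a complete chain. By Lemma~\ref{lem:price},
\[
\min_P\,\loss(P)=\min_\tau\,\min_P\,\bigl(\ell\tau+\cost_\tau(P)\bigr)
=\min_\tau\,(\ell\tau+s_\tau),
\]
where $P$ ranges over complete chains. Hence the algorithm returns
$\Gamma_{k,\ell}(V)$. For a best price $\tau$, tracing the maximizers
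in~\eqref{eq:rec} back from $X_\tau[k+1,s_\tau]$ yields a complete chain of cost
$s_\tau$. Its loss is at most $\ell\tau+s_\tau$, so its finite entries, padded
arbitrarily to $k$ points, form an optimal strategy.

There are $n+1$ tables with $O(kn)$ entries each, and an entry needs $O(n)$
evaluations of $\reach_\tau$ at $O(n)$ time apiece.
\end{proof}

\noindent\emph{Remark.}
The gain of a second point is not monotone under inclusion. With voters at $1$
and $3$, the gap $(0,4)$ has gains $(a,b)=(1,1)$, whereas the larger gap $(0,5)$
has gains $(2,0)$. The cost $c_\tau$ avoids this problem because it is a monotone
function of $a$ and $a+b$, which are both monotone.

\section{Reducing the running time}\label{sec:fast}
We now speed up Algorithm~\ref{alg:main} by trying fewer prices and by evaluating
$\reach_\tau$ in batches. We assume $k\leq n$, since otherwise \PlP simply
occupies all voters. Put $v_0\coloneqq-\infty$ and $v_h\coloneqq+\infty$ for
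$h>n$. The first step uses the familiar placement at quantiles; see
also~\cite{maharaj}.

\begin{observation}\label{obs:few}
Every price $\tau$ that minimizes $\ell\tau+s_\tau$ is at most
$\lfloor n/(k+1)\rfloor$.
\end{observation}
\begin{proof}
Let $r\coloneqq\lfloor n/(k+1)\rfloor$. The chain with entries
$p_i\coloneqq v_{i(r+1)}$, for $0\leq i\leq k+1$, is complete because
$(k+1)(r+1)>n$. Each of its gaps contains at most $r$ voters, so its loss is at
most $\ell r$. On the other hand, $\ell\tau+s_\tau>\ell r$ for all $\tau>r$.
\end{proof}

\begin{lemma}\label{lem:batch}
After $O(n^3)$ preprocessing, the values $\reach_\tau(x,t)$ for $t=0,\ldots,n$
can be computed in $O(n)$ time in total, for any given $x$ and $\tau$.
\end{lemma}
\begin{proof}
For $0\leq r<n$, $1\leq i\leq n$ and $i-1\leq e\leq n$, we precompute
\[
w_r(i,e)\coloneqq\min\{v_{h+r}-v_h : i\leq h\leq e-r\}.
\]
This takes $O(n^3)$ time, since incrementing $e$ adds at most one term. Note that
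$w_r(i,e)$ is non-increasing in $e$ and non-decreasing in $r$.

It suffices to find $M_r(x)$ and $A_r(x)$ for $0\leq r<n$, as they are $+\infty$
for larger $r$. If $x\geq v_n$ then all of them are $+\infty$, and if $x=-\infty$
then $M_r(x)=A_r(x)=v_{r+1}$. Otherwise let $i$ be the first index with $v_i>x$.
Then $M_r(x)=v_{i+r}$ and
\begin{equation}\label{eq:cross}
A_r(x)=\min_{i\leq e\leq n}\ \max\bigl(v_e,\ x+2w_r(i,e)\bigr).
\end{equation}
Indeed, the right-hand side is the minimum of
$\max(v_e,\,x+2(v_{h+r}-v_h))$ over all pairs $h,e$ with $h\geq i$ and
$h+r\leq e\leq n$, and for a fixed $h$ the choice $e=h+r$ is best.

As $e$ grows, $v_e$ does not decrease and $x+2w_r(i,e)$ does not increase. So the
indices $e\in\{i-1,\ldots,n\}$ with $v_e<x+2w_r(i,e)$ form an initial segment,
which contains $i-1$. Let $e_r$ be its last element. The maximum
in~\eqref{eq:cross} equals its second argument for $e\leq e_r$ and its first
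argument for $e>e_r$, and therefore
\[
A_r(x)=\min\bigl(x+2w_r(i,e_r),\ v_{e_r+1}\bigr).
\]
Since $w_r(i,e)$ is non-decreasing in $r$, we have
$e_0\leq e_1\leq\cdots\leq e_{n-1}$. A single left-to-right scan thus finds all
these indices in $O(n)$ time.
\end{proof}

\begin{theorem}
The value $\Gamma_{k,\ell}(V)$ and an optimal strategy for \PlP can be computed
in $O(n^3)$ time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} for the prices in Observation~\ref{obs:few} only.
The tables then have $O\bigl((n/k+1)\cdot kn\bigr)=O(n^2)$ entries altogether.
Once a row $X_\tau[j-1,\cdot]$ is known, apply Lemma~\ref{lem:batch} to each of
its entries. Every entry of the next row is then a maximum of at most $n+1$ known
values. So we spend $O(n)$ time per entry.
\end{proof}

\noindent\emph{Remark.}
Positive integer weights can be simulated by multiplicities, and then $n$ is the
total weight. In a remark after their theorem, De Berg~\etal~\cite{bkm} suggest
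an extension to arbitrary weights, with a running time polynomial in the number
of weighted voters. We do not claim such an extension. For weights written in
binary it would imply $\mathrm{P}=\mathrm{NP}$, by the hardness result of
Spoerhase and Wirth~\cite{sw}.

\section{Concluding remarks}
Putting a price on the points of the second player reduces the one-round discrete
Voronoi game on a line to a recurrence with two indices. This gives the simpler
and faster algorithm that De Berg~\etal asked for. A large gap remains between
our $O(n^3)$ bound and the $O(n\log n)$ bound known for
$\ell=1$~\cite{maharaj}. We do not know whether the general case can be solved in
subcubic time, and the question in~\cite{bkm} about lower bounds remains open.

\end{document}
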